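\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pw}{\mathbf{pw}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The optimal approximation ratio for pathwidth of\\ semi-complete digraphs is two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pathwidth is the width measure behind topological containment in tournaments and semi-complete digraphs. Pilipczuk showed that on these digraphs it can be approximated within factor $7$ in polynomial time, later improved to $6$ by Fomin and Pilipczuk, and computed exactly in time $2^{O(k\log k)}n^2$. We determine the best possible ratio. First, we give a deterministic polynomial-time $2$-approximation algorithm. Secondly, we show that the same technique decides whether the pathwidth is at most $k$ in time $O(2^kk^3n^2)$. Finally, we prove that for every $\eps>0$ approximation within factor $2-\eps$ is NP-hard, already on tournaments. The lower bound builds on the recently announced constant-factor hardness of Uniform Sparsest Cut; we also derive it independently from the Small Set Expansion Hypothesis.
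\end{abstract}

\section{Introduction}

{\bf Semi-complete digraphs.} A digraph is \emph{semi-complete} if each pair of vertices is joined by an arc in at least one direction. It is a \emph{tournament} if no pair is joined in both directions. These digraphs have a containment theory that parallels the theory of graph minors, and which is organized around two width measures. Excluding an immersion bounds the cutwidth~\cite{CFS}, while excluding a topological subgraph or a minor bounds the pathwidth~\cite{FS,KS}. Algorithms for the corresponding containment problems begin by constructing a decomposition of small width, so it matters how well this can be done.

For cutwidth the situation is well understood. Sorting by degrees is optimal on tournaments and gives a $2$-approximation on semi-complete digraphs, where the exact problem is NP-hard; see Barbero, Paul, and Pilipczuk~\cite{BPP}, who attribute the two algorithms to Fradkin.

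\vskip 0.15cm

\noindent{\bf Computing pathwidth.} Let $n$ be the number of vertices and $k$ the target width. The proof of Fradkin and Seymour~\cite{FS} yields a decomposition of width $O(k^2)$ in polynomial time for each fixed $k$, and Fomin and Pilipczuk~\cite{FP13} achieved this in fixed-parameter time. Pilipczuk~\cite{Pil} then introduced the method of degree orderings. It gives width $7k$ in time $O(kn^2)$ and an exact algorithm with running time $2^{O(k\log k)}n^2$. In the journal account~\cite{FP19} the width is reduced to $6k$. Kitsunai, Kobayashi, and Tamaki~\cite{KKT} gave a different exact algorithm, which takes time $(2k+1)^{2k}n^{O(1)}$ and extends to digraphs that are almost semi-complete. To our knowledge these are the best bounds to date, and no hardness result has been recorded for the problem.

\vskip 0.15cm

\noindent{\bf Our results and techniques.} We show that the approximation threshold is exactly $2$, both for semi-complete digraphs and for tournaments, and we remove the logarithm from the exponent of the exact algorithm. Figure~\ref{fig:results} lists the bounds. Both algorithms remain linear in the input size for fixed $k$, although the approximation algorithm depends on $k$ through a larger polynomial than that of~\cite{Pil}.

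\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Problem & Previous results & This work\\
\hline
Approximation & width $7k$~\cite{Pil} and $6k$~\cite{FP19}, & width $2k$,\\
 & $O(kn^2)$ time & $O(k^5n^2)$ time (Theorem~\ref{thm:approx})\\[0.15cm]
Exact & $2^{O(k\log k)}n^2$ time~\cite{Pil} & $O(2^kk^3n^2)$ time (Theorem~\ref{thm:exact})\\[0.15cm]
Hardness & --- & factor $2-\eps$ is NP-hard\\
 & & on tournaments (Theorem~\ref{thm:hard})\\
\hline
\end{tabular}
\caption{Pathwidth of a semi-complete digraph on $n$ vertices. Each algorithm returns a decomposition of the stated width (width $k$ in the exact case) or reports that the pathwidth exceeds $k$.}\label{fig:results}
\end{figure}

The idea behind both algorithms is as follows. Take a separation $(A,B)$ from an optimal decomposition. Let $u$ have the largest outdegree in $A\setminus B$, and let $v$ have the smallest outdegree in $B\setminus A$. If $d^+(u)<d^+(v)$, then the degree ordering already tells the two sides apart. Otherwise it does not, but then the outneighbourhood of $u$, which lies in $A$, and the inneighbourhood of $v$, which lies in $B$, have total size at least $n$ once we include $u$ and $v$ themselves. In both cases two vertices determine sets $P\subseteq A$ and $Q\subseteq B$ with $|P|+|Q|\geq n$. We call such a pair an \emph{anchor}.

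Two separations of order at most $k$ that share an anchor are so close that one can pass between them using bags of size $2k$. We may therefore replace the unknown optimal separations by minimum cuts computed from the anchors. The resulting sequence need not be nested, which we repair by the uncrossing argument of Bienstock and Seymour~\cite{BS}. For the exact algorithm we show that an anchor is shared by at most $2^k$ separations that cannot be trivially improved.

For the lower bound we need bipartite graphs that are hard to distinguish in a strong sense: either one side can be ordered so that no prefix expands noticeably, or every linear-size set is adjacent to almost the entire other side. Gaps of this kind were obtained by Bansal and Khot~\cite{BK} from a strengthening of the Unique Games Conjecture, and by Manurangsi~\cite{Man} from the Small Set Expansion Hypothesis~\cite{RS}. We obtain one by amplifying the constant-factor hardness of Uniform Sparsest Cut, due to OpenAI~\cite{OAI}, in the form extracted by Bonnet~\cite{Bon}. Bonnet uses Cartesian powers to rule out constant-factor approximation of pathwidth in general graphs. We use a different product, which tolerates a few mismatched coordinates, and analyse it by concentration of measure. Both~\cite{OAI} and~\cite{Bon} are recent preprints, and we use their result as a black box. For this reason we also prove the same bound from Manurangsi's theorem, and exact NP-hardness from classical results.

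\vskip 0.15cm

\noindent{\bf Organization.} Section~\ref{sec:prel} collects definitions and basic facts, and Section~\ref{sec:anchors} introduces anchors. The two algorithms are in Section~\ref{sec:alg} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conc} contains some further remarks.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and basic definitions}

Digraphs have no loops and no parallel arcs, and are given by adjacency matrices. The digraph under consideration has vertex set $V$, with $|V|=n\geq1$. For $L\subseteq V$, the set $N^+[L]$ consists of $L$ and all outneighbours of vertices of $L$, and we put $d^+(L)=|N^+[L]\setminus L|$. We define $N^-[L]$ and $d^-(L)$ symmetrically, and omit braces around single vertices. Since $d^+(L)=|N^+[L]|-|L|$, the function $d^+$ is submodular:
\[
d^+(L\cup L')+d^+(L\cap L')\leq d^+(L)+d^+(L').
\]

A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ and no arc from $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|=|A|+|B|-n$. Every set $L$ defines the separation $(N^+[L],V\setminus L)$, whose order is $d^+(L)$. Conversely, $d^+(V\setminus B)$ is at most the order of $(A,B)$.

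\subsection{Pathwidth and sweeps}

\begin{definition}
A \emph{path decomposition} is a sequence $(W_1,\ldots,W_m)$ of subsets of $V$, called \emph{bags}, such that the bags containing any given vertex form a nonempty interval, and for every arc $(u,v)$ there are $i\geq j$ with $u\in W_i$ and $v\in W_j$. Its \emph{width} is $\max_i|W_i|-1$. The \emph{pathwidth} $\pw(G)$ of a digraph $G$ is the least width of a path decomposition.
\end{definition}

\begin{definition}
A \emph{sweep} is a sequence $(L_0,\ldots,L_m)$ of subsets of $V$ with $L_0=\emptyset$ and $L_m=V$. The \emph{cost} of its $i$-th step is $d^+(L_i)+|L_i\setminus L_{i-1}|$, and the cost of the sweep is the largest cost of a step. A sweep is \emph{monotone} if $L_{i-1}\subseteq L_i$ for all $i$.
\end{definition}

The first lemma is the known description of pathwidth by vertex separation~\cite{YC}.

\begin{lemma}\label{lem:vs}
Let $G$ be a digraph.
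\begin{itemize}
\item[(a)] For a monotone sweep $(L_0,\ldots,L_m)$, the sets $W_i=N^+[L_i]\setminus L_{i-1}$ form a path decomposition, and $|W_i|$ is the cost of the $i$-th step.
\item[(b)] If $\pw(G)\leq k$, then $V$ has an ordering in which every prefix $L$ satisfies $d^+(L)\leq k$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A vertex lies in the bags from the first index $i$ for which it is in $N^+[L_i]$ to the first index $j$ for which it is in $L_j$. If $(u,v)$ is an arc and $u\in L_j\setminus L_{j-1}$, then $u\in W_j$ and $v\in N^+[L_j]$, so $v$ appears no later than in $W_j$. The formula for $|W_i|$ follows from $L_{i-1}\subseteq L_i$.

(b) In a decomposition of width at most $k$, order the vertices by the last bag containing them. Let $L$ be a prefix ending in $u$, and let $W_j$ be the last bag containing $u$. Each vertex of $N^+[L]\setminus L$ occurs in a bag of index at most $j$ and in a bag of index at least $j$. Hence $N^+[L]\setminus L\subseteq W_j\setminus\{u\}$.
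\end{proof}

We call an ordering as in (b) a \emph{$k$-layout}. The next lemma is an algorithmic form of the argument of Bienstock and Seymour~\cite{BS}, which was adapted to digraphs by Bar\'at~\cite{Bar}.

\begin{lemma}\label{lem:straight}
A sweep $(L_0,\ldots,L_m)$ of cost at most $c$ can be turned into a monotone sweep of cost at most $c$ using $O(cm)$ set operations and evaluations of $d^+$.
\end{lemma}
\begin{proof}
As long as the sweep is not monotone, take the least $i$ with $L_i\not\subseteq L_{i+1}$; note that $0<i<m-1$. If $d^+(L_i\cup L_{i+1})\leq d^+(L_{i+1})$, replace $L_{i+1}$ by $L_i\cup L_{i+1}$. Otherwise submodularity gives $d^+(L_i\cap L_{i+1})<d^+(L_i)$, and we replace $L_i$ by $L_i\cap L_{i+1}$. Neither operation changes $L_{i+1}\setminus L_i$, enlarges another difference $L_j\setminus L_{j-1}$, or increases a value $d^+(L_j)$. So the cost does not grow.

The second operation decreases $\sum_j d^+(L_j)$, so it is applied at most $cm$ times. It lowers the least offending index by at most one, whereas the first operation raises this index. Thus a pointer following that index makes $O(cm)$ moves.
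\end{proof}

\subsection{Degree orderings}

From now until the end of Section~\ref{sec:alg}, $T$ is a semi-complete digraph, $k\geq 1$ is an integer, and the vertices are numbered $v_1,\ldots,v_n$ so that $d^+(v_1)\leq\dots\leq d^+(v_n)$. An arc $(v_i,v_j)$ is \emph{forward} if $i<j$. The facts in this subsection serve only to make the running times quadratic in $n$.

\begin{lemma}[Pilipczuk~{\cite[Section 3.2]{Pil}}]\label{lem:tangle}
If $T$ has $5k+2$ vertices whose outdegrees pairwise differ by at most $k$, then $\pw(T)>k$.
\end{lemma}

\begin{definition}
We say that $T$ is \emph{tame} if (i) $d^+(v_{i+5k+1})>d^+(v_i)+k$ whenever $1\leq i\leq n-5k-1$, and (ii) $T$ has at most $6kn$ forward arcs.
\end{definition}

\begin{lemma}\label{lem:local}
Suppose that condition (i) holds. If $(A,B)$ is a separation of order at most $k+1$, $v_a\in A\setminus B$ and $v_b\in B\setminus A$, then $a\leq b+5k$.
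\end{lemma}
\begin{proof}
The outneighbours of $v_a$ lie in $A$. By semi-completeness, $v_b$ has an arc to every vertex of $A\setminus B$. Hence $d^+(v_a)\leq|A|-1\leq|A\setminus B|+k\leq d^+(v_b)+k$, and (i) excludes $a>b+5k$.
\end{proof}

\begin{lemma}\label{lem:tame}
If $\pw(T)\leq k$, then $T$ is tame. Tameness can be tested in time $O(n^2)$. In a tame digraph, after preprocessing in time $O(n^2)$, the sets $N^+[L]$ and $N^-[L]$ can be computed for any $L$ in time $O(kn)$.
\end{lemma}
\begin{proof}
Let $\pw(T)\leq k$. Condition (i) holds by Lemma~\ref{lem:tangle}. At most $5kn$ forward arcs $(v_i,v_j)$ have $j\leq i+5k$. Charge every other forward arc $(v_i,v_j)$ to the shortest prefix $L$ of a fixed $k$-layout that contains one of its endpoints. The other endpoint is in $N^+[L]\setminus L$. This is clear if $v_i\in L$, and follows from Lemma~\ref{lem:local} if $v_j\in L$. So each prefix is charged at most $k$ times, which proves (ii).

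Testing tameness is immediate once the vertices are sorted. As preprocessing we list the forward arcs. To compute $N^+[L]$, first go through this list. Then, for each $v_i\notin L$, probe the vertices $v_j\in L$ with $j>i$, starting from the last, until one has an arc to $v_i$. Every failed probe reveals a different forward arc $(v_i,v_j)$, so the total time is $O(kn)$. The set $N^-[L]$ is computed symmetrically.
\end{proof}

\section{Anchors}\label{sec:anchors}

\begin{definition}
An \emph{anchor} is a pair $(P,Q)$ of subsets of $V$ with $|P|+|Q|\geq n$. A separation $(A,B)$ \emph{respects} it if $P\subseteq A$ and $Q\subseteq B$.
\end{definition}

The sets $P$ and $Q$ may overlap and need not cover $V$. We first show that every separation respects an anchor from a small explicit family. We then prove two lemmas about separations with a common anchor, one for each algorithm.

\subsection{Types of separations}

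\begin{definition}
The \emph{type} of a separation $(A,B)$ is the pair $(a,b)$, where $a$ is the largest index of a vertex of $A\setminus B$ (or $0$ if there is none), and $b$ is the smallest index of a vertex of $B\setminus A$ (or $n+1$ if there is none). For a pair $\tau=(a,b)$ with $0\leq a\leq n$, $1\leq b\leq n+1$ and $a\neq b$, put
\[
P_\tau=\{v_i: i<b\}\cup N^+[v_a],\qquad Q_\tau=\{v_i:i>a\}\cup N^-[v_b],
\]
where $N^+[v_0]=N^-[v_{n+1}]=\emptyset$. We call $\tau$ \emph{admissible} if $-k-1\leq a-b\leq 5k$.
\end{definition}

\begin{lemma}\label{lem:anchor}
Each pair $(P_\tau,Q_\tau)$ is an anchor, and every separation of type $\tau$ respects it. If $T$ is tame, then the type of every separation of order at most $k$ is admissible.
\end{lemma}
\begin{proof}
Let $\tau=(a,b)$. If $a<b$, then $|P_\tau|+|Q_\tau|\geq(b-1)+(n-a)\geq n$. If $a>b$, then $v_a$ and $v_b$ are vertices with $d^+(v_a)\geq d^+(v_b)$, and semi-completeness gives
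\[
|P_\tau|+|Q_\tau|\geq d^+(v_a)+d^-(v_b)+2\geq d^+(v_b)+d^-(v_b)+2\geq n+1 .
\]
Now let $(A,B)$ have type $\tau$. Vertices of index less than $b$ are in $A$ by the choice of $b$. If $a\neq0$, then $v_a\in A\setminus B$, so $N^+[v_a]\subseteq A$. Thus $P_\tau\subseteq A$, and symmetrically $Q_\tau\subseteq B$. Finally, every $v_i$ with $a<i<b$ lies in $A\cap B$, so
\begin{equation}\label{eq:gap}
b-a\leq|A\cap B|+1 .
\end{equation}
Together with Lemma~\ref{lem:local} this proves the last claim.
\end{proof}

There are at most $(6k+1)(n+1)$ admissible pairs. We say that a separation \emph{respects $\tau$} if it respects $(P_\tau,Q_\tau)$.

\begin{lemma}\label{lem:flow}
Let $T$ be tame, and let $\tau,\tau'$ be admissible and possibly equal. After preprocessing in time $O(n^2)$, independent of $\tau$ and $\tau'$, one can in time $O(k^2n)$ find a separation of least order that respects both, or conclude that this order exceeds $k+1$.
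\end{lemma}
\begin{proof}
Put $P=P_\tau\cup P_{\tau'}$ and $Q=Q_\tau\cup Q_{\tau'}$. Whether a pair $(A,B)$ with $P\subseteq A$ and $Q\subseteq B$ is a separation depends only on the arcs from $V\setminus Q$ to $V\setminus P$. If $\tau=(a,b)$, then such an arc $(v_i,v_j)$ has $i\leq a\leq b+5k\leq j+5k$. By tameness only $O(kn)$ arcs satisfy $i\leq j+5k$, and we list them in advance. By Menger's theorem, the required separation is given by a minimum $P$--$Q$ vertex cut in the digraph formed by these arcs. We find it, or find $k+2$ disjoint paths, with at most $k+2$ augmenting-path searches.
\end{proof}

\subsection{Separations with a common anchor}

\begin{lemma}\label{lem:step}
Let $(A,B)$ and $(A',B')$ be separations of orders $p$ and $p'$ that respect a common anchor. Then a step from $L=V\setminus B$ to $L'=V\setminus B'$ has cost at most $p+p'$.
\end{lemma}
\begin{proof}
Let $(P,Q)$ be the anchor. Since $Q\subseteq B\cap B'$ and $P\subseteq A$,
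\[
|L'\setminus L|=|B\setminus B'|\leq|B|-|Q|=n+p-|A|-|Q|\leq n+p-|P|-|Q|\leq p .
\]
Moreover, $d^+(L')\leq p'$.
\end{proof}

The \emph{closure} of a set $L$ is
\[
\cl(L)=\{v: N^+[v]\subseteq N^+[L]\}=V\setminus N^-[V\setminus N^+[L]],
\]
and $L$ is \emph{closed} if $\cl(L)=L$. We have $L\subseteq\cl(L)$ and $N^+[\cl(L)]=N^+[L]$. Hence $\cl(L)$ is closed and $d^+(\cl(L))\leq d^+(L)$. The sets $\emptyset$ and $V$ are closed.

\begin{lemma}\label{lem:count}
For every anchor $(P,Q)$ there are at most $2^k$ closed sets $L$ such that $d^+(L)\leq k$ and $(N^+[L],V\setminus L)$ respects $(P,Q)$.
\end{lemma}
\begin{proof}
Put $Z=P\cap Q$ and $U=V\setminus(P\cup Q)$. The inequality $|P|+|Q|\geq n$ says exactly that $|U|\leq|Z|$.

Let $L$ be as in the statement, and put $S=N^+[L]\setminus L$ and $R=V\setminus N^+[L]$. Then $Z\subseteq S$. There are at most $2^{|Z|}$ possibilities for $U\cap L$. Fix one of them, and set
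\[
X=(P\setminus Q)\cup(U\cap L),\qquad Y=V\setminus(X\cup Z).
\]
Then $X\setminus S=L$ and $Y\setminus S=R$. Consequently, $S\setminus Z$ is a vertex cover of the bipartite graph formed by the arcs from $X$ to $Y$, and it determines $L$. This cover is inclusion-minimal. Indeed, every vertex of $S\cap Y$ has an inneighbour in $L$, and every vertex of $S\cap X$ has an outneighbour in $R$ because $L$ is closed.

A graph has at most $2^j$ inclusion-minimal vertex covers of size at most $j$, as one sees by branching on the two endpoints of an uncovered edge. So there are at most $2^{k-|Z|}$ possibilities for $S\setminus Z$, and at most $2^k$ for $L$.
\end{proof}

\section{Algorithms for pathwidth}\label{sec:alg}

Both algorithms start by sorting the vertices and testing tameness. If the test fails, they report that $\pw(T)>k$, which is correct by Lemma~\ref{lem:tame}. In the proofs below we therefore assume that $T$ is tame.

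\subsection{The approximation algorithm}

\begin{theorem}\label{thm:approx}
Given a semi-complete digraph $T$ on $n$ vertices and an integer $k\geq1$, one can in time $O(k^5n^2)$ either construct a path decomposition of $T$ of width at most $2k$ or correctly report that $\pw(T)>k$.
\end{theorem}
\begin{proof}
We build an auxiliary digraph $\Gamma$. Its nodes are the admissible pairs that are respected by some separation of order at most $k$. There is an arc from $\tau=(a,b)$ to $\tau'=(a',b')$ if $|a-a'|\leq6k+2$ and some separation of order at most $k+1$ respects both $\tau$ and $\tau'$. With every node and every arc we store one such separation. For the nodes $(0,1)$ and $(n,n+1)$ we store $(\emptyset,V)$ and $(V,\emptyset)$, respectively. There are $O(kn)$ candidate nodes and $O(k^3n)$ candidate arcs, so by Lemma~\ref{lem:flow} we can construct $\Gamma$ in time $O(k^5n^2)$.

We claim that if $\pw(T)\leq k$, then $\Gamma$ has a path with at most $n$ arcs from $(0,1)$ to $(n,n+1)$. Let $L_0,\ldots,L_n$ be the prefixes of a $k$-layout, and let $\tau_t=(a_t,b_t)$ be the type of $(N^+[L_t],V\setminus L_t)$. By Lemma~\ref{lem:anchor} each $\tau_t$ is a node, and clearly $\tau_0=(0,1)$ and $\tau_n=(n,n+1)$. For $t\geq1$ consider the separation
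\[
(N^+[L_t],\,V\setminus L_{t-1}).
\]
Its order is $d^+(L_t)+1\leq k+1$. Its first set contains $N^+[L_{t-1}]$ and $N^+[L_t]$, and its second set contains $V\setminus L_{t-1}$ and $V\setminus L_t$. So it respects both $\tau_{t-1}$ and $\tau_t$. Its type is $(a_{t-1},b_t)$, and hence \eqref{eq:gap} gives
\[
a_{t-1}\leq a_t\leq b_t+5k\leq a_{t-1}+6k+2 .
\]
Thus either $\tau_{t-1}=\tau_t$ or $\Gamma$ has an arc from $\tau_{t-1}$ to $\tau_t$. This proves the claim.

The algorithm looks for such a path by breadth-first search, and reports that $\pw(T)>k$ if there is none. Otherwise it lists the separations stored with the nodes and arcs of the path, alternately and in order. Any two consecutive separations in this list respect a common anchor. One of them has order at most $k$ and the other at most $k+1$. By Lemma~\ref{lem:step}, replacing each separation $(A,B)$ by $V\setminus B$ gives a sweep of cost at most $2k+1$, with at most $2n$ steps. Lemmas~\ref{lem:straight} and~\ref{lem:tame} make it monotone in time $O(k^2n^2)$. Lemma~\ref{lem:vs}(a) then gives a path decomposition of width at most $2k$.
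\end{proof}

A digraph has pathwidth $0$ exactly when it is acyclic. For any other $T$, the least $k$ for which the algorithm returns a decomposition satisfies $k\leq\pw(T)$. Trying $k=1,2,\ldots$ therefore gives a polynomial-time $2$-approximation.

\subsection{The exact algorithm}

Restricting the dynamic program over prefixes to closed sets is a known device~\cite{KKKTT}. What is new here is the bound on the number of states.

\begin{theorem}\label{thm:exact}
Given a semi-complete digraph $T$ on $n$ vertices and an integer $k\geq1$, one can in time $O(2^kk^3n^2)$ either construct a path decomposition of $T$ of width at most $k$ or correctly report that $\pw(T)>k$.
\end{theorem}
\begin{proof}
Let $\Gamma'$ be the digraph whose nodes are the closed sets $C$ with $d^+(C)\leq k$. It has an arc from $C$ to $\cl(C\cup\{v\})$ whenever $v\notin C$ and $d^+(C\cup\{v\})\leq k$. By Lemmas~\ref{lem:anchor} and~\ref{lem:count}, $\Gamma'$ has at most $2^k(6k+1)(n+1)$ nodes.

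A path from $\emptyset$ to $V$ in $\Gamma'$ is a monotone sweep. The bag that Lemma~\ref{lem:vs}(a) assigns to the arc above is $N^+[C\cup\{v\}]\setminus C$, which has at most $k+1$ vertices. So such a path yields a decomposition of width at most $k$.

Conversely, let $L_0,\ldots,L_n$ be the prefixes of a $k$-layout, and put $C_t=\cl(L_t)$. Let $L_t=L_{t-1}\cup\{v\}$. If $v\in C_{t-1}$, then $C_t=C_{t-1}$. Otherwise $C_{t-1}\cup\{v\}$ contains $L_t$ and satisfies $N^+[C_{t-1}\cup\{v\}]=N^+[L_t]$. Therefore $d^+(C_{t-1}\cup\{v\})\leq k$, and the closure of this set is $C_t$. It follows that $V$ is reachable from $\emptyset$.

It remains to search $\Gamma'$ from $\emptyset$ within the time bound. Suppose that $v\notin C$ and $d^+(C\cup\{v\})\leq k$. Then $v$ is among the first $6k+1$ vertices of $V\setminus C$ in the degree ordering. If it were not, then one of the first $k+1$ vertices of $V\setminus C$ would lie outside $N^+[C\cup\{v\}]$, and its index would be smaller than that of $v$ by more than $5k$. This contradicts Lemma~\ref{lem:local}. So at each node we try $O(k)$ vertices. Each trial, including the computation of the closure, takes time $O(kn)$ by Lemma~\ref{lem:tame}. Visited nodes are kept in a trie, with access time $O(n)$. The total time is $O(2^kk^3n^2)$.
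\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{From bipartite graphs to tournaments}

Let $H$ be a bipartite graph with sides $X$ and $Y$. We define a semi-complete digraph $T_H$ on $X\cup Y$. It has all arcs inside $X$, all arcs inside $Y$, all arcs from $Y$ to $X$, and the arc $(x,y)$ for each edge $xy$ of $H$ with $x\in X$ and $y\in Y$.

\begin{lemma}\label{lem:bip}
Suppose that $|X|=|Y|=N$.
\begin{itemize}
\item[(a)] If $\varphi\colon X\to\mathbb Z$ and $\psi\colon Y\to\mathbb Z$ satisfy $\psi(y)\leq\varphi(x)$ for every edge $xy$ of $H$, then
\[
\pw(T_H)+1\leq\max_{j\in\mathbb Z}\bigl(|\{x:\varphi(x)\geq j\}|+|\{y:\psi(y)\leq j\}|\bigr).
\]
\item[(b)] Let $0<\beta<1$. If $H$ has an edge between any subsets of $X$ and of $Y$ that both have more than $\beta N$ vertices, then $\pw(T_H)+1\geq(2-2\beta)N$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take the bags $W_j=\{x:\varphi(x)\geq j\}\cup\{y:\psi(y)\leq j\}$, where $j$ runs from the least to the largest value taken by $\varphi$ or $\psi$. The first bag contains $X$, the last contains $Y$, and both ends of an edge $xy$ lie in $W_{\varphi(x)}$. So this is a path decomposition.

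(b) Let $L$ be the prefix of size $\lfloor\beta N\rfloor+1$ of a $\pw(T_H)$-layout. If $L$ meets $Y$, then $N^+[L]=X\cup Y$. Otherwise $N^+[L]$ contains $X$ and all but at most $\beta N$ vertices of $Y$. In both cases $d^+(L)\geq2N-2\beta N-1$.
\end{proof}

Pairs of opposite arcs can be simulated in a tournament by a pseudo-random orientation.

\begin{lemma}\label{lem:tour}
Given a semi-complete digraph $T$ and a power of two $s\geq8$, one can construct, in time polynomial in $s$ and $|V(T)|$, a tournament $T'$ such that
\[
(s^2-4s)(\pw(T)+1)\leq\pw(T')+1\leq s^2(\pw(T)+1).
\]
\end{lemma}
\begin{proof}
Replace each vertex $u$ of $T$ by a cluster $K_u$ of $s^2$ vertices, labelled by the vectors of $\mathbb F_2^{2\log_2s}$. Fix a linear order on all the new vertices. If $(u,w)$ is an arc of $T$ and $(w,u)$ is not, direct all arcs from $K_u$ to $K_w$. Direct every remaining pair from its earlier to its later vertex if their labels have inner product $0$, and the other way if they have inner product $1$. Replacing vertices by clusters in the bags of a decomposition of $T$ proves the upper bound.

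For the lower bound we use the following property.
\begin{quote}
$(*)$ Suppose that $u=w$ or that $(u,w)$ is an arc of $T$. If $I\subseteq K_u$ and $J\subseteq K_w$ are disjoint and both have more than $2s$ vertices, then $T'$ has an arc from $I$ to $J$.
\end{quote}
This is clear if all arcs go from $K_u$ to $K_w$. Otherwise, compare the $(s+1)$-st vertices of $I$ and $J$ in the linear order. This gives sets $I'\subseteq I$ and $J'\subseteq J$ of size $s+1$, one of which entirely precedes the other. By Lindsey's lemma, a constant submatrix of a Hadamard matrix of order $s^2$ has at most $s^2$ entries. So the inner product takes both values on $I'\times J'$, and arcs go in both directions between these sets. This proves $(*)$.

Let $L_0,L_1,\ldots$ be the prefixes of a $\pw(T')$-layout of $T'$. The sets $M_t=\{u:|K_u\cap L_t|>2s\}$ form a monotone sweep of $T$. Consider a vertex $w\in N^+[M_t]\setminus M_{t-1}$. At most $2s$ vertices of $K_w$ lie in $L_{t-1}$, and by $(*)$ at most $2s$ lie outside $N^+[L_t]$. Hence
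\[
(s^2-4s)\,|N^+[M_t]\setminus M_{t-1}|\leq|N^+[L_t]\setminus L_{t-1}|\leq\pw(T')+1,
\]
and Lemma~\ref{lem:vs}(a) completes the proof.
\end{proof}

\subsection{Amplifying the gap of Sparsest Cut}

We write $\partial S$ for the set of edges of an undirected graph that have exactly one endpoint in $S$. Our starting point is the following result. Note that it includes a bound on the total weight.

\begin{theorem}[OpenAI~\cite{OAI}, in the form of Bonnet~{\cite[Lemma 3]{Bon}}]\label{thm:usc}
Let $\eta=1/40000$. For every integer $h\geq1$ there are a constant $M_0$ and a polynomial-time reduction that maps a $3$-CNF formula to a graph $J$ on $\nu\geq 2$ vertices, with nonnegative rational edge weights $w$ of total at most $M_0$, such that the following holds.
\begin{itemize}
\item If the formula is satisfiable, then $w(\partial S^*)\leq1$ for some $S^*$ with $\eta\nu\leq|S^*|\leq(1-\eta)\nu$.
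\item If it is unsatisfiable, then $w(\partial S)\geq h|S|(\nu-|S|)/\nu^2$ for every $S\subseteq V(J)$.
\end{itemize}
\end{theorem}

\noindent{\bf The construction.} Fix an integer $m\geq3$ and apply Theorem~\ref{thm:usc} with $h=m^4$. Put
\[
M=\lceil M_0\rceil+1,\qquad \theta=\frac1{4M},\qquad D=4Mm,\qquad r=16M^2m^4 .
\]
These constants depend only on $m$, and they satisfy
\begin{equation}\label{eq:par}
\theta D=m,\qquad \theta^2r=h,\qquad \sqrt r=mD .
\end{equation}
Replace each edge $e$ of $J$ by $\lceil\nu^2w(e)\rceil$ parallel unweighted edges, and add loops until there are exactly $M\nu^2$ edges. Rounding adds fewer than $\nu^2$ edges in total. So in the resulting multigraph we have $|\partial S^*|\leq2\nu^2$ in the satisfiable case, and $|\partial S|\geq h|S|(\nu-|S|)$ for all $S$ in the unsatisfiable case.

We form a family $\Omega$, with repetitions, of subsets of $V(J)$, which we call \emph{items}. Each edge contributes its set of endpoints, and each vertex $v$ contributes $(h-1)M\nu$ copies of $\{v\}$. Then $|\Omega|=hM\nu^2$. A uniformly random item is a uniformly random edge with probability $1/h$, and a uniformly random vertex otherwise. For $x,y\in\Omega^\ell$, let $\Delta(x,y)$ be the number of coordinates $i$ with $x_i\cap y_i=\emptyset$.

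The bipartite graph $H$ has two copies $X,Y$ of $\Omega^r$ as its sides, and
\[
xy\in E(H)\iff\Delta(x,y)\leq D .
\]
Each side has $N=|\Omega|^r$ vertices, which is polynomial for fixed $m$. All probabilities and expectations below refer to uniform distributions.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\pw(T_H)+1\leq(1+c/m)N$, where $c$ is an absolute constant.
\end{lemma}
\begin{proof}
For $x\in\Omega^r$, let $\lo(x)$ be the number of coordinates contained in $S^*$, and let $\hi(x)\geq\lo(x)$ be the number of coordinates that meet $S^*$. If $y_i\subseteq S^*$ and $x_i\cap y_i\neq\emptyset$, then $x_i$ meets $S^*$. So every edge $xy$ of $H$ satisfies $\lo(y)-D\leq\hi(x)$, and we can apply Lemma~\ref{lem:bip}(a) with $\varphi=\hi$ and $\psi=\lo-D$. For every $j$, at least one of the events $\hi\geq j$ and $\lo\leq j+D$ always occurs. Therefore
\begin{align*}
\Pr[\hi\geq j]+\Pr[\lo\leq j+D]&=1+\Pr[\hi\geq j\text{ and }\lo\leq j+D]\\
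&\leq1+\Pr[\hi-\lo>D]+\Pr[|\lo-j|\leq D].
\end{align*}
A random item is an edge of $\partial S^*$ with probability at most $2/(hM)$. Thus $\Ex[\hi-\lo]\leq2r/(hM)=8D/m$, and Markov's inequality gives $\Pr[\hi-\lo>D]\leq8/m$.

The variable $\lo$ is binomial, with $r$ trials and success probability between $\eta/2$ and $1-\eta/2$. By Stirling's formula it takes each value with probability at most $c_0/\sqrt r$, where $c_0$ depends only on $\eta$. By~\eqref{eq:par}, $\Pr[|\lo-j|\leq D]\leq(2D+1)c_0/\sqrt r\leq3c_0/m$. So $c=8+3c_0$ suffices.
\end{proof}

In the unsatisfiable case we prove an inequality for one coordinate and then pass to the product, in the manner of Maurey's property $(\tau)$~\cite{Mau}.

\begin{lemma}\label{lem:conc}
Suppose that the formula is unsatisfiable, and let $\ell\geq1$. If $f,g\colon\Omega^\ell\to\mathbb R_{\geq0}$ satisfy $f(x)g(y)\leq e^{\theta\Delta(x,y)}$ for all $x,y$, then $\Ex f\cdot\Ex g\leq e^{2\ell\theta^2/h}$.
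\end{lemma}
\begin{proof}
First let $\ell=1$. We may assume that $f$ is not identically zero and, after rescaling $f$ and $g$ by reciprocal factors, that $\max f=1$. For a vertex $v$ of $J$ put
\[
p(v)=\min\Bigl(\theta,\ \min_{x\ni v}\bigl(-\ln f(x)\bigr)\Bigr)\in[0,\theta].
\]
Then $f(x)\leq e^{-p(v)}$ whenever $v\in x$. We also have $g(y)\leq e^{p(v)}$ whenever $v\in y$. Indeed, if $p(v)=\theta$, apply the hypothesis to $y$ and an item $x$ with $f(x)=1$. Otherwise apply it to $y$ and an item $x\ni v$ with $f(x)=e^{-p(v)}$, for which $\Delta(x,y)=0$.

Let $q$ be $p$ minus its average over $V(J)$, so that $|q|\leq\theta$, and let $\alpha$ be the average of $|q|$ over $V(J)$. For an item $x$, write $q^+(x)=\max_{v\in x}q(v)$ and $q^-(x)=\min_{v\in x}q(v)$. The bounds above give
\begin{equation}\label{eq:fg}
\Ex f\cdot\Ex g\leq\Ex e^{-q^+}\cdot\Ex e^{q^-}.
\end{equation}
Integrating the cut inequality over the level sets $S_t=\{v:q(v)>t\}$, we obtain
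\[
\sum_{uv\text{ an edge}}|q(u)-q(v)|=\int|\partial S_t|\,dt\geq h\int|S_t|(\nu-|S_t|)\,dt=\frac h2\sum_{u,v\in V(J)}|q(u)-q(v)|\geq\frac{h\nu^2\alpha}2 .
\]
The last step uses $\sum_vq(v)=0$. Dividing by $|\Omega|$ gives
\[
\Ex[q^+-q^-]\geq\frac{\alpha}{2M}=2\theta\alpha .
\]
Next, $q^2$ has average at most $\theta\alpha$ over $V(J)$, and a random item comes from an edge only with probability $1/h$. Hence
\[
\Ex[(q^+)^2+(q^-)^2]\leq2\theta\alpha+2\theta^2/h .
\]
Since $e^z\leq1+z+z^2$ for $|z|\leq1$, the last two inequalities give $\Ex e^{-q^+}+\Ex e^{q^-}\leq2+2\theta^2/h$. By the AM--GM inequality, the right side of~\eqref{eq:fg} is at most $(1+\theta^2/h)^2\leq e^{2\theta^2/h}$.

Now let $\ell>1$. For items $x,y$, let $\bar f(x)$ and $\bar g(y)$ be the averages of $f(\cdot,x)$ and $g(\cdot,y)$ over $\Omega^{\ell-1}$. The induction hypothesis, applied to $f(\cdot,x)$ and $e^{-\theta\Delta(x,y)}g(\cdot,y)$, gives
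\[
\bar f(x)\bar g(y)\leq e^{2(\ell-1)\theta^2/h}\,e^{\theta\Delta(x,y)} .
\]
Applying the case $\ell=1$ to $\bar f$ and $e^{-2(\ell-1)\theta^2/h}\bar g$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then $\pw(T_H)+1\geq(2-2e^{1-m/2})N$.
\end{lemma}
\begin{proof}
Suppose that $H$ has no edge between $X'\subseteq X$ and $Y'\subseteq Y$. Let $f$ be the indicator function of $X'$, and let $g$ be $e^{\theta D}$ times the indicator function of $Y'$. These functions satisfy the hypothesis of Lemma~\ref{lem:conc} with $\ell=r$. By~\eqref{eq:par} we get $|X'||Y'|\leq e^{2-m}N^2$. So Lemma~\ref{lem:bip}(b) applies with $\beta=e^{1-m/2}$.
\end{proof}

\subsection{Hardness of computing pathwidth}

\begin{theorem}\label{thm:hard}
For every $\eps>0$ it is NP-hard to distinguish, given a tournament $T$ and an integer $k$, between $\pw(T)\leq k$ and $\pw(T)>(2-\eps)k$.
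\end{theorem}
\begin{proof}
We may assume that $\eps<1$. Construct $H$ as above, and apply Lemma~\ref{lem:tour} to $T_H$ with a fixed power of two $s\geq\max(8,m)$. Let $T$ be the resulting tournament, and put $K=s^2(1+c/m)N$, where we take $c$ to be an integer. If the formula is satisfiable, then $\pw(T)+1\leq K$ by Lemma~\ref{lem:yes}. Otherwise Lemma~\ref{lem:no} gives
\[
\pw(T)+1\geq s^2(1-4/s)(2-2e^{1-m/2})N .
\]
This exceeds $(2-\eps)K$ when $m$ is a large enough constant. It remains to take $k=\lfloor K\rfloor-1$.
\end{proof}

The next two statements do not depend on Theorem~\ref{thm:usc}.

\begin{theorem}\label{thm:indep}
Computing the pathwidth of a tournament is NP-hard. Under the Small Set Expansion Hypothesis, so is approximating it within factor $2-\eps$, for every $\eps>0$.
\end{theorem}
\begin{proof}
Computing undirected pathwidth is NP-hard on graphs $G$ whose vertex set is partitioned into two cliques $X$ and $Y$~\cite{ACP}. Let $H$ consist of the edges of $G$ between $X$ and $Y$. Every edge of $G$ is a pair of opposite arcs in $T_H$, so every path decomposition of $T_H$ is one of $G$. Conversely, a path decomposition of $G$ has a bag containing $X$ and a bag containing $Y$. After reversing it if necessary, the former comes no later than the latter, and then it is a path decomposition of $T_H$. Thus $\pw(T_H)$ is the pathwidth of $G$. Lemma~\ref{lem:tour} with $s>4|V(G)|$ gives a tournament $T'$ with $\pw(T_H)+1=\lceil(\pw(T')+1)/s^2\rceil$. This proves the first claim.

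For the second claim we use the following result of Manurangsi~\cite[Section 4]{Man}, stated here for the bipartite complement. Under the hypothesis, for every $\delta>0$ it is NP-hard to distinguish two cases for a bipartite graph $F$ with sides of equal size:
\begin{itemize}
\item some subsets $X_0,Y_0$ of the two sides, each of density at least $1/2-\delta$, have no edge between them;
\item any subsets of the two sides, each of density at least $\delta$, have an edge between them.
\end{itemize}
Fix a large integer $r$ and put $\delta=1/r^2$. Let the sides of $H$ be the $r$-th powers of the sides of $F$, each of size $N$, and join $x$ to $y$ if $x_iy_i\in E(F)$ for all $i$.

In the first case put $\varphi(x)=|\{i:x_i\notin X_0\}|$ and $\psi(y)=|\{i:y_i\in Y_0\}|$. Then $\psi(y)\leq\varphi(x)$ on every edge. Let $Z$ count the heads in $r$ fair coin tosses. Coupling the coordinates with the tosses gives $\Pr[\varphi\geq j]\leq\Pr[Z\geq j]+r\delta$ and $\Pr[\psi\leq j]\leq\Pr[Z\leq j]+r\delta$. By Lemma~\ref{lem:bip}(a), $\pw(T_H)+1\leq(1+O(1/\sqrt r))N$.

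In the second case, any two sets of density greater than $\ell\delta$ in the two sides of the $\ell$-th power are joined by an edge. This is clear for $\ell=1$. For $\ell>1$, in each of the two sets more than a $\delta$ fraction of the last coordinates have fibres of density greater than $(\ell-1)\delta$. Two such last coordinates are adjacent in $F$, and induction applies to their fibres. By Lemma~\ref{lem:bip}(b), $\pw(T_H)+1\geq(2-2/r)N$. We conclude as in the proof of Theorem~\ref{thm:hard}.
\end{proof}

\section{Conclusions}\label{sec:conc}

Apart from the running-time analysis, the algorithms use semi-completeness only through the inequality $d^+(v)+d^-(v)\geq n-1$ in Lemma~\ref{lem:anchor}. Suppose instead that every vertex is non-adjacent to at most $\lambda$ others, as in~\cite{KKT}. Then $|P_\tau|+|Q_\tau|\geq n-\lambda$, so the bound of Lemma~\ref{lem:step} grows by $\lambda$ and that of Lemma~\ref{lem:count} by a factor of $2^\lambda$. If we skip the tameness test and use all types, all pairs of types and all candidate vertices, we obtain width $2k+\lambda$ in polynomial time and an exact algorithm with running time $2^{k+\lambda}n^{O(1)}$.

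Two questions about running times remain. The first is whether ratio $2$ can be achieved in time $O(kn^2)$. The second is whether the base $2$ in Theorem~\ref{thm:exact} can be lowered. A better count of closed sets will not achieve this: if $H$ is a matching with $k$ edges, then every nonempty proper subset $L$ of $X$ is closed in $T_H$ and has $d^+(L)=k$.

\begin{thebibliography}{99}

\bibitem{ACP} S.~Arnborg, D.~G. Corneil, and A.~Proskurowski. Complexity of finding embeddings in a $k$-tree. \emph{SIAM J. Algebraic Discrete Methods}, 8(2):277--284, 1987.

\bibitem{BK} N.~Bansal and S.~Khot. Optimal long code test with one free bit. In \emph{FOCS}, 2009.

\bibitem{Bar} J.~Bar\'at. Directed path-width and monotonicity in digraph searching. \emph{Graphs Combin.}, 22:161--172, 2006.

\bibitem{BPP} F.~Barbero, C.~Paul, and M.~Pilipczuk. Exploring the complexity of layout parameters in tournaments and semi-complete digraphs. In \emph{ICALP}, 2017. arXiv:1706.00617.

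\bibitem{BS} D.~Bienstock and P.~Seymour. Monotonicity in graph searching. \emph{J. Algorithms}, 12:239--245, 1991.

\bibitem{Bon} \'E.~Bonnet. Constant-factor hardness of treewidth and related parameters. Preprint, arXiv:2612.04558, 2026.

\bibitem{CFS} M.~Chudnovsky, A.~Fradkin, and P.~Seymour. Tournament immersion and cutwidth. \emph{J. Combin. Theory Ser. B}, 102:93--101, 2012.

\bibitem{FP13} F.~V. Fomin and M.~Pilipczuk. Jungles, bundles, and fixed parameter tractability. In \emph{SODA}, 2013. arXiv:1112.1538.

\bibitem{FP19} F.~V. Fomin and M.~Pilipczuk. On width measures and topological problems on semi-complete digraphs. \emph{J. Combin. Theory Ser. B}, 138:78--165, 2019.

\bibitem{FS} A.~Fradkin and P.~Seymour. Tournament pathwidth and topological containment. \emph{J. Combin. Theory Ser. B}, 103:374--384, 2013.

\bibitem{KS} I.~Kim and P.~Seymour. Tournament minors. \emph{J. Combin. Theory Ser. B}, 112:138--153, 2015.

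\bibitem{KKKTT} K.~Kitsunai, Y.~Kobayashi, K.~Komuro, H.~Tamaki, and T.~Tano. Computing directed pathwidth in $O(1.89^n)$ time. \emph{Algorithmica}, 75:138--157, 2016.

\bibitem{KKT} K.~Kitsunai, Y.~Kobayashi, and H.~Tamaki. On the pathwidth of almost semicomplete digraphs. In \emph{ESA}, 2015. arXiv:1507.01934.

\bibitem{Man} P.~Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis. \emph{Algorithms}, 11(1):10, 2018. arXiv:1705.03581.

\bibitem{Mau} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}, 1:188--197, 1991.

\bibitem{OAI} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Pil} M.~Pilipczuk. Computing cutwidth and pathwidth of semi-complete digraphs via degree orderings. In \emph{STACS}, 2013. arXiv:1210.5363.

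\bibitem{RS} P.~Raghavendra and D.~Steurer. Graph expansion and the Unique Games Conjecture. In \emph{STOC}, 2010.

\bibitem{YC} B.~Yang and Y.~Cao. Digraph searching, directed vertex separation and directed pathwidth. \emph{Discrete Appl. Math.}, 156:1822--1837, 2008.

\end{thebibliography}

\end{document}
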